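\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\inv}{inv}

\title{Partitioning the integers into sets with two gap lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p,q,k,l$ be positive integers. We prove that $\Z$ can be partitioned into sets of size $k+l+1$, in each of which $k$ of the gaps between consecutive elements are equal to $p$ and the other $l$ are equal to $q$. This answers a question of Nakamigawa from 2005 for all multisets with two gap lengths. We also show that if $|q-p|\geq 2(k+l)^{2}\gcd(p,q)$, then a finite interval has such a partition.
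\end{abstract}

\section{Introduction}

The \emph{gaps} of a set of integers $x_{1}<\dots<x_{n}$ are the differences $x_{2}-x_{1},\dots,x_{n}-x_{n-1}$, regarded as a multiset. A set has \emph{type} $(p,k;q,l)$ if its gaps are $k$ copies of $p$ and $l$ copies of $q$, in any order.

Koutsk\'{y} and Sekanina \cite{KS} proved that $\Z$ can be partitioned into congruent copies of any three element set. In other words, $\Z$ can be partitioned into sets of type $(p,1;q,1)$. In fact, a greedy algorithm finds such a partition of a finite interval, see \cite{Go,Me}. Nakamigawa \cite{N} asked whether the integers can be partitioned into sets with any prescribed multiset of gaps; see also \cite{CJK,KP} for this formulation. His paper is devoted to the case of two gap lengths, and it shows, among other results, that for all $p,q,k$ some interval can be partitioned into sets of type $(p,k;q,1)$.

Later work assumed that one gap length is much larger than another. Choi, Jung and Kim \cite{CJK} gave a positive answer for three gaps $p,q,r$ when $r$ is large in terms of $p$ and $q$. Kupavskii and Popova \cite{KP} found a sufficient condition that allows any number of gap lengths, and which asks that these lengths grow quickly. Hence, the question remained open even for two gap lengths with arbitrary multiplicities. We settle this case, with no assumption on the four parameters.

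\begin{theorem}\label{thm:line}
Let $p,q,k,l$ be positive integers. Then $\Z$ can be partitioned into sets of type $(p,k;q,l)$.
\end{theorem}

One can also ask for a partition of a finite interval, which is a stronger requirement. We do not know whether this always exists. However, it is enough that the difference of the two lengths is large, while their ratio may be arbitrarily close to $1$.

\begin{theorem}\label{thm:interval}
Let $p,q,k,l$ be positive integers such that $|q-p|\geq 2(k+l)^{2}\gcd(p,q)$. Then an interval of $2(k+l+1)(kp+lq)$ integers can be partitioned into sets of type $(p,k;q,l)$.
\end{theorem}

For fixed $k$ and $l$, Theorem \ref{thm:interval} applies to all but $O(X\log X)$ of the pairs $p,q\leq X$.

The rest of this section describes related work and translates the problem to the plane. Theorem \ref{thm:line} is proved in Section \ref{sect:line} and Theorem \ref{thm:interval} in Section \ref{sect:interval}. Section \ref{sect:remarks} discusses what remains open.

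\subsection{Related work}

Put $n=k+l+1$. The simplest partitions of $\Z$ consist of the translates of one set by the multiples of $n$. Such a partition corresponds to a Hamilton path in the Cayley digraph of $\Z/n\Z$ with generators $p$ and $q$ that uses $q$ exactly $l$ times. Hamilton paths in abelian Cayley digraphs with two generators were studied by Curran and Witte \cite{CW}, who related them to lattice points in the plane. A suitable path need not exist, as the type $(1,1;2,1)$ already shows. Our construction can be viewed as filling in the values of $l$ that these paths miss.

A set with two gap lengths is the image of a monotone lattice path, that is, of a ribbon. Lattice paths were used for Nakamigawa's question in \cite{CJK,KP}. Ribbon tilings were studied by Pak \cite{P} and Sheffield \cite{S}, and we borrow from \cite{S} the idea of describing a tiling by the relative order of its tiles. Our proofs are self-contained.

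\subsection{Preliminaries and notation}\label{sect:prelim}

For integers $a\leq b$, we write $[a,b]=\{a,a+1,\dots,b\}$. We use $\mathbf{1}(\cdot)$ for the indicator of a statement.

Both theorems reduce to the case in which $p<q$ and $\gcd(p,q)=1$. Indeed, if $d=\gcd(p,q)$, take a partition for the lengths $p/d$ and $q/d$, multiply it by $d$, and shift the result by $0,1,\dots,d-1$. The case $p=q=1$ is trivial, and the two lengths play symmetric roles. We write
$$g=q-p,\qquad s=k+l,\qquad n=s+1.$$

A \emph{ribbon of length $n$} is a subset of $\Z^{2}$ of the form $\{(x,y(x)):x\in[a,a+n-1]\}$, where $y(x)-y(x-1)\in\{0,1\}$ for $a<x\leq a+n-1$. Its \emph{rise} is $y(a+n-1)-y(a)$.

Define $\pi:\Z^{2}\rightarrow\Z$ by
$$\pi(x,y)=px+gy.$$
As $p$ and $g$ are coprime, $\pi$ is surjective and its kernel is generated by $(g,-p)$. We have $\pi(1,0)=p$ and $\pi(1,1)=q$. Therefore, $\pi$ is strictly increasing along every ribbon, and it maps a ribbon of length $n$ and rise $l$ onto a set of type $(p,k;q,l)$.

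\section{Partitions of the integers}\label{sect:line}

We deduce Theorem \ref{thm:line} from the following statement, in which no coprimality is assumed.

\begin{theorem}\label{thm:plane}
Let $n,g,p$ be positive integers and let $l\in[0,n-1]$. Then $\Z^{2}$ has a partition into ribbons of length $n$ and rise $l$ that is invariant under translation by $(g,-p)$.
\end{theorem}

Take such a partition, with $n,g,p,l$ as in Section \ref{sect:prelim}. The images of its ribbons under $\pi$ cover $\Z$. If two of the images intersect, then one of the ribbons meets a translate of the other by a multiple of $(g,-p)$. By invariance, it is equal to this translate, so the two images coincide. Thus, Theorem \ref{thm:plane} implies Theorem \ref{thm:line}.

The proof of Theorem \ref{thm:plane} has three steps.

\medskip
\noindent
Step 1: We show that if $\Z^{2}$ is ordered by a linear function of slope $\alpha$, with ties broken arbitrarily, then this order produces a partition of the plane into $n$ element sets. The rise of each set is a monotone function of $\alpha$ plus a correction that depends only on the ties.

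\noindent
Step 2: We choose $\alpha$ where this function reaches or jumps over $l$, and we break the ties so that every set gets the right correction. This proves the theorem if $\gcd(n,g)=1$.

\noindent
Step 3: We reduce the general case to the case $\gcd(n,g)=1$.

\bigskip

We begin with Step 1. Let $n\geq 2$, let $s=n-1$, and fix an integer $\kappa$. For a real number $\alpha$, define
$$F(\alpha)=\sum_{j=1}^{s}(2\lceil j\alpha\rceil-1)-\kappa s\qquad\mbox{and}\qquad R(\alpha)=|\{j\in[1,s]:j\alpha\in\Z\}|.$$

Let $\alpha=r/L$ be a rational number in lowest terms, where $L\geq 1$, and write $R=R(\alpha)=\lfloor s/L\rfloor$. Our sets are indexed by a second copy of $\Z^{2}$, whose elements we call \emph{labels}. The \emph{weight} of the label $T=(a,i)$ is $w(T)=i-\alpha a$. The labels of the same weight as $T$ are $T+u(L,r)$ for $u\in\Z$, and we say that they form a \emph{line}.

A linear order $\prec$ on the labels is \emph{compatible} with $\alpha$ if $w(T)<w(T')$ implies $T\prec T'$. So a compatible order is given by an arbitrary linear order on each line. For such an order, let
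$$\inv(T)=\sum_{u=1}^{R}\Big(\mathbf{1}\big(T+u(L,r)\prec T\big)+\mathbf{1}\big(T\prec T-u(L,r)\big)\Big).$$

For a label $T$ and an integer $b$, let $N_{T}(b)$ be the smallest integer $j$ such that $T\preceq(b,j)$. The labels with first coordinate $b$ are ordered by their second coordinates, so $(b,j)\prec T$ if and only if $j<N_{T}(b)$. Comparing weights, we get
\begin{equation}\label{eq:N}
w(T)+\alpha b\leq N_{T}(b)\leq w(T)+\alpha b+1.
\end{equation}
Finally, for $T=(a,i)$, set
$$y_{T}(x)=\sum_{b=x-s}^{x}N_{T}(b)-\kappa x\qquad\mbox{and}\qquad S_{T}=\{(x,y_{T}(x)):x\in[a,a+s]\}.$$

\begin{claim}\label{cl:partition}
For every compatible order, the sets $S_{T}$ form a partition of $\Z^{2}$.
\end{claim}

\begin{proof}
Fix $x\in\Z$ and let $\mathcal{T}$ be the set of labels whose first coordinate is in $[x-s,x]$. These are exactly the labels $T$ for which $S_{T}$ meets the column $\{x\}\times\Z$. We have to show that $T\mapsto y_{T}(x)$ is a bijection from $\mathcal{T}$ to $\Z$.

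The weights of the elements of $\mathcal{T}$ are unbounded in both directions, and only finitely many elements of $\mathcal{T}$ have their weight in a given bounded set. Hence, $(\mathcal{T},\prec)$ is isomorphic to $(\Z,<)$. Let $T'$ be the successor of $T=(a,i)$ in $\mathcal{T}$. The elements of $\mathcal{T}$ that precede $T'$ are $T$ and those that precede $T$. Therefore, $N_{T'}(b)=N_{T}(b)+\mathbf{1}(b=a)$ for $b\in[x-s,x]$. This gives $y_{T'}(x)=y_{T}(x)+1$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:rise}
For every compatible order and every label $T=(a,i)$, we have
$$y_{T}(a+s)-y_{T}(a)=F(\alpha)+\inv(T).$$
\end{claim}

\begin{proof}
By definition,
$$y_{T}(a+s)-y_{T}(a)=\sum_{j=1}^{s}\big(N_{T}(a+j)-N_{T}(a-j)\big)-\kappa s.$$
If $j\alpha$ is not an integer, then (\ref{eq:N}) gives $N_{T}(a+j)=i+\lceil j\alpha\rceil$ and $N_{T}(a-j)=i-\lceil j\alpha\rceil+1$. So the $j$-th term of the sum is $2\lceil j\alpha\rceil-1$.

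If $j\alpha$ is an integer, then $j=uL$ for some $u\in[1,R]$. In this case,
\begin{align*}
N_{T}(a+j)&=i+j\alpha+\mathbf{1}\big(T+u(L,r)\prec T\big),\\
N_{T}(a-j)&=i-j\alpha+1-\mathbf{1}\big(T\prec T-u(L,r)\big).
\end{align*}
So the $j$-th term is $2\lceil j\alpha\rceil-1$ plus the $u$-th term in the definition of $\inv(T)$.
\end{proof}

We turn to Step 2. The next claim selects the slope, and the one after it provides the order on the lines. In both, the additional statements are needed only if $n\alpha$ is an integer.

\begin{claim}\label{cl:slope}
Let $l\in[0,s]$. There exist a rational number $\alpha$ with $\kappa\leq n\alpha\leq\kappa+1$ and an integer $m\in[0,2R(\alpha)]$ such that $F(\alpha)+m=l$. Moreover, $m\geq R(\alpha)$ if $n\alpha=\kappa$, and $m\leq R(\alpha)$ if $n\alpha=\kappa+1$.
\end{claim}

\begin{proof}
For every $\alpha$, we have $F(\alpha)+R(\alpha)=\sum_{j=1}^{s}(\lceil j\alpha\rceil+\lfloor j\alpha\rfloor)-\kappa s$. If $n\alpha$ is an integer, then $\lceil j\alpha\rceil+\lfloor(n-j)\alpha\rfloor=n\alpha$ for every $j$. Therefore,
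\begin{equation}\label{eq:ends}
F(\alpha)+R(\alpha)=\begin{cases}0&\mbox{if }n\alpha=\kappa,\\ s&\mbox{if }n\alpha=\kappa+1.\end{cases}
\end{equation}
The function $F$ is a nondecreasing, left-continuous step function, and its limit from the right at $\alpha$ is $F(\alpha)+2R(\alpha)$. By (\ref{eq:ends}), we have $F(\kappa/n)\leq 0\leq l$. Hence, there is a largest $\alpha$ such that $\kappa\leq n\alpha\leq\kappa+1$ and $F(\alpha)\leq l$. Let $m=l-F(\alpha)\geq 0$.

If $n\alpha=\kappa+1$, then $m=l-s+R(\alpha)\leq R(\alpha)$ by (\ref{eq:ends}), and we are done. Otherwise, the maximality of $\alpha$ gives $F(\alpha)+2R(\alpha)>l$, so $m<2R(\alpha)$. In particular, $R(\alpha)>0$ and $\alpha$ is rational. Finally, if $n\alpha=\kappa$, then $m=l+R(\alpha)\geq R(\alpha)$ by (\ref{eq:ends}).
\end{proof}

Given a linear order $\prec$ on $\Z$, say that a pair of integers $u<u'$ is \emph{inverted} if $u'\prec u$.

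\begin{claim}\label{cl:order}
Let $R\geq 0$ and $m\in[0,2R]$. There is a linear order $\prec$ on $\Z$ in which every integer belongs to exactly $m$ inverted pairs of difference at most $R$. Moreover,

(1) if $m\leq R$, we can require that $u\prec u+R+1$ for every $u$,

(2) if $m\geq R$, we can require instead that $u+R+1\prec u$ for every $u$.
\end{claim}

\begin{proof}
Suppose that $m\leq R$. Cut $\Z$ into blocks of $m+1$ consecutive integers. Keep the natural order between different blocks, and reverse it inside each block. The inverted pairs are exactly the pairs contained in a block, and these have difference at most $m\leq R$. So this order has the required property and satisfies (1).

If $m\geq R$, take the reverse of the order just constructed for $2R-m$. Every integer belongs to $2R$ pairs of difference at most $R$, and now exactly $m$ of them are inverted. Also, (2) holds.
\end{proof}

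\begin{claim}\label{cl:coprime}
Theorem \ref{thm:plane} holds if $\gcd(n,g)=1$.
\end{claim}

\begin{proof}
If $n=1$, the partition into single points suffices, so let $n\geq 2$. Choose integers $\kappa$ and $z$ such that
$$\kappa g-nz=p.$$
Let $\alpha=r/L$ and $m$ be given by Claim \ref{cl:slope} for this $\kappa$, and let $R=R(\alpha)$. Take an order on $\Z$ given by Claim \ref{cl:order}, which satisfies (2) if $n\alpha=\kappa$, and satisfies (1) if $n\alpha=\kappa+1$.

Consider the translation $\tau(a,i)=(a+g,i+z)$ of the labels. It changes every weight by
$$z-\alpha g=-\frac{p+g(n\alpha-\kappa)}{n}<0.$$
Therefore, $\tau$ permutes the lines, and no nonzero power of $\tau$ fixes a line. Pick one line from each orbit and a label $T_{0}$ on it. Order this line by identifying $T_{0}+u(L,r)$ with $u\in\Z$, and copy this order to the other lines of the orbit by the powers of $\tau$. We get a compatible order $\prec$ that is preserved by $\tau$, and in which $\inv(T)=m$ for every label $T$.

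By Claim \ref{cl:partition}, the sets $S_{T}$ partition $\Z^{2}$. As $\tau$ preserves the order, we have $N_{\tau(T)}(b+g)=N_{T}(b)+z$, and so
$$y_{\tau(T)}(x+g)=y_{T}(x)+nz-\kappa g=y_{T}(x)-p.$$
Thus, $S_{\tau(T)}=S_{T}+(g,-p)$, which means that the partition is invariant.

It remains to show that $S_{T}$ is a ribbon, as then its rise is $F(\alpha)+m=l$ by Claim \ref{cl:rise}. Fix $x$ and let $\Delta=N_{T}(x)-N_{T}(x-n)$. Then $y_{T}(x)-y_{T}(x-1)=\Delta-\kappa$, so we need $\Delta\in\{\kappa,\kappa+1\}$. By (\ref{eq:N}),
\begin{equation}\label{eq:delta}
n\alpha-1\leq\Delta\leq n\alpha+1.
\end{equation}
As $\Delta$ is an integer, this is enough if $\kappa<n\alpha<\kappa+1$.

In the other two cases, $L$ divides $n$ and $R+1=n/L$, so $(n,n\alpha)=(R+1)(L,r)$. Let $j=N_{T}(x-n)$. If $n\alpha=\kappa$, then property (2) gives
$$(x,j-1+\kappa)\prec(x-n,j-1)\prec T.$$
Hence, $\Delta\geq\kappa$, while $\Delta\leq\kappa+1$ by (\ref{eq:delta}). If $n\alpha=\kappa+1$, then property (1) gives
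$$T\preceq(x-n,j)\prec(x,j+\kappa+1).$$
Hence, $\Delta\leq\kappa+1$, while $\Delta\geq\kappa$ by (\ref{eq:delta}).
\end{proof}

For an example, consider the type $(1,3;3,3)$, where $n=7$ and $g=2$. With $\kappa=4$ and $z=1$, we get $\alpha=2/3$, $F(\alpha)=2$, $R=2$ and $m=1$. Up to a shift, the resulting partition of $\Z$ consists of the translates of
$$\{0,1,4,7,8,11,12\}\qquad\mbox{and}\qquad\{5,6,9,10,13,16,17\}$$
by the multiples of $14$.

In Step 3, we replace every point of a partition by a short ribbon.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $d=\gcd(n,g)$, $n=dn'$ and $g=dg'$. As $l\leq n-1$, we can write $l=cn'+l'$, where $c\in[0,d-1]$ and $l'\in[0,n'-1]$. Let $p'=p+cg'$. By Claim \ref{cl:coprime}, $\Z^{2}$ has a partition $\mathcal{P}'$ into ribbons of length $n'$ and rise $l'$ that is invariant under translation by $(g',-p')$.

For $(x,y)\in\Z^{2}$, let
$$B(x,y)=\{(dx+j,\;y+cx+\min\{j,c\}):j\in[0,d-1]\}.$$
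These sets are ribbons of length $d$ and rise $c$, and they partition $\Z^{2}$. The step from the last point of $B(x,y)$ to the first point of $B(x+1,y')$ is $(1,y'-y)$. Therefore, for every $S\in\mathcal{P}'$, the union $\bigcup_{(x,y)\in S}B(x,y)$ is a ribbon of length $dn'=n$ and rise $cn'+l'=l$. These unions partition $\Z^{2}$, and the partition is invariant because
$$B(x+g',y-p')=B(x,y)+(g,cg'-p')=B(x,y)+(g,-p).$$
\end{proof}

\section{Partitions of intervals}\label{sect:interval}

Now we prove Theorem \ref{thm:interval}, using the notation of Section \ref{sect:prelim}. So $\gcd(p,q)=1$ and $g\geq 2s^{2}$, where $s=k+l\geq 2$. Let
$$\sigma=kp+lq=\pi(s,l)\qquad\mbox{and}\qquad I=[0,2n\sigma-1].$$

\subsection{Overview of the proof}

Say that $f:\Z\rightarrow\Z$ is a \emph{staircase} if $f(x)-f(x-1)\in\{0,1\}$ and $f(x+s)=f(x)+l$ for every $x$. Write $\Gamma(f)=\{(x,f(x)):x\in\Z\}$ for its graph. Any $n$ consecutive points of $\Gamma(f)$ form a ribbon of rise $l$, so this graph can be cut into ribbons starting anywhere.

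The image of $\Gamma(f)$ has density $s/\sigma$ in $\Z$, so such images cannot partition $\Z$ unless $s$ divides $\sigma$. To make up for the remainder, we let a few of the graphs take in one extra point in every period. An enlarged graph can still be cut into ribbons, but only at the extra points, so these have to be aligned with the ends of $I$. The assumption on $g$ leaves enough room for this.

\subsection{Lanes}

A \emph{lane} is a subset of $\Z^{2}$ of one of the following two forms:

(1) $\Gamma(f)$, where $f$ is a staircase,

(2) $\Gamma(f)\cup\Gamma(f')$, where $f$ and $f'$ are staircases, and for some integer $a$ we have
$$f'(x)=f(x)+\mathbf{1}(x\equiv a\bmod s)\qquad\mbox{and}\qquad -g\leq\pi(a,f(a))\leq-1.$$

\begin{claim}\label{cl:lane}
If $\Lambda$ is a lane, then $\Lambda\cap\pi^{-1}(I)$ can be partitioned into ribbons of length $n$ and rise $l$.
\end{claim}

\begin{proof}
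Note that $\pi$ is strictly increasing along the graph of a staircase, and that translation by $(s,l)$ preserves $\Lambda$ and adds $\sigma$ to $\pi$. Hence, if $\Lambda$ has form (1), then $\Lambda\cap\pi^{-1}(I)$ consists of $2ns$ consecutive points of $\Gamma(f)$, and we cut these into $2s$ ribbons.

Suppose that $\Lambda$ has form (2). Then $\pi(a,f(a))<0\leq\pi(a,f'(a))$. As $s\geq 2$, the functions $f$ and $f'$ agree at $a-1$ and $a+1$. So $\pi$ is negative at the points of $\Lambda$ with $x<a$, and positive at those with $x>a$. By periodicity, $\Lambda\cap\pi^{-1}(I)$ consists of the point $(a,f'(a))$, the point $(a+2ns,f(a+2ns))$, and all points of $\Lambda$ with $a<x<a+2ns$.

For $j\in[0,2n-1]$, take the part of $\Gamma(f')$ above $[a+js,a+(j+1)s]$ if $j$ is even, and the part of $\Gamma(f)$ above this interval if $j$ is odd. These are ribbons of length $n$ and rise $l$. For $0<j<2n$, the column $x=a+js$ contains two points of $\Lambda$, and the two ribbons that meet this column use one each. The columns $x=a$ and $x=a+2ns$ are met in the points of $\Gamma(f')$ and $\Gamma(f)$, respectively. Every other column between them contains one point of $\Lambda$, and is met by one ribbon. Thus, our ribbons partition $\Lambda\cap\pi^{-1}(I)$.
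\end{proof}

Next, we find a sequence of staircases that leads from one staircase to its translate by changing one residue class at a time. Let $\phi(x)=\lfloor lx/s\rfloor$ and $c=\lfloor lg/s\rfloor$.

\begin{claim}\label{cl:flips}
There exist $e\in[0,s]$, integers $a_{1},\dots,a_{e}$, and staircases $\phi=\phi_{0},\phi_{1},\dots,\phi_{e}$ such that $\phi_{e}(x)=\phi(x+g)-c$, and $\phi_{i}(x)=\phi_{i-1}(x)+\mathbf{1}(x\equiv a_{i}\bmod s)$ for $1\leq i\leq e$.
\end{claim}

\begin{proof}
Let $\rho(x)=lx-s\phi(x)\in[0,s-1]$, which depends only on the residue of $x$ modulo $s$. Then
$$\phi(x+g)-c=\phi(x)+\mathbf{1}(\rho(x)\geq s-\rho(g)).$$
Let $a_{1},\dots,a_{e}$ represent the residue classes on which $\rho\geq s-\rho(g)$, listed so that $\rho(a_{1})\geq\dots\geq\rho(a_{e})$. Define $\phi_{1},\dots,\phi_{e}$ by the formula in the claim. Then $\phi_{e}(x)=\phi(x+g)-c$, and $\phi_{i}(x+s)=\phi_{i}(x)+l$ for every $i$.

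Clearly, $\phi_{0}$ is a staircase. For $i\geq 1$, the order of the classes ensures that $\rho(a_{i})-s\leq lx-s\phi_{i}(x)\leq\rho(a_{i})$ for every $x$. Hence, the integer $\phi_{i}(x)-\phi_{i}(x-1)$ differs from $l/s$ by at most $1$. As $0<l/s<1$, it is $0$ or $1$.
\end{proof}

\subsection{Assembling the partition}

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Let $e$, $a_{i}$ and $\phi_{i}$ be given by Claim \ref{cl:flips}. Set $h=p+c$ and $M=\lceil\sigma/g\rceil$. As $\sigma=ps+gl$, we have $M\leq l+1+ps/g$. Also, $g\geq 2s^{2}$ implies $c\geq 2sl$. Therefore,
$$eM\leq s(l+1)+\frac{ps^{2}}{g}\leq c+p=h.$$

For $1\leq i\leq e$, let $u_{i}=\pi(a_{i},\phi_{i-1}(a_{i}))$. As $t$ runs over $[(i-1)M,iM-1]$, the intervals $[u_{i}+gt+1,u_{i}+gt+g]$ cover $Mg\geq\sigma$ consecutive integers. So one of them, say the one with $t=t_{i}$, contains a multiple $j\sigma$ of $\sigma$. Replacing $a_{i}$ with $a_{i}-js$, we get
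\begin{equation}\label{eq:aligned}
-g\leq\pi(a_{i},\phi_{i-1}(a_{i})+t_{i})\leq-1.
\end{equation}
Note that $0\leq t_{1}<\dots<t_{e}\leq h-1$.

For $t\in[0,h]$, define the staircase $f_{t}=\phi_{i(t)}+t$, where $i(t)$ is the number of indices $i$ with $t_{i}<t$. For $t\in[0,h-1]$, let
$$\Lambda_{t}=\{(x,y)\in\Z^{2}:f_{t}(x)\leq y<f_{t+1}(x)\}.$$
If $t\notin\{t_{1},\dots,t_{e}\}$, then $\Lambda_{t}=\Gamma(f_{t})$ is a lane of form (1). If $t=t_{i}$, then $\Lambda_{t}=\Gamma(\phi_{i-1}+t)\cup\Gamma(\phi_{i}+t)$, which is a lane of form (2) by (\ref{eq:aligned}).

We have $f_{0}=\phi$ and $f_{h}(x)=\phi(x+g)+p$, so the lanes $\Lambda_{0},\dots,\Lambda_{h-1}$ partition the set
$$\Omega=\{(x,y)\in\Z^{2}:\phi(x)\leq y<\phi(x+g)+p\}.$$
The translate $\Omega-j(g,-p)$ is given by the inequalities
$$\phi(x+jg)+jp\leq y<\phi(x+(j+1)g)+(j+1)p.$$
For fixed $x$, the integer $\phi(x+jg)+jp$ is strictly increasing in $j$, so these translates partition $\Z^{2}$. As $(g,-p)$ generates the kernel of $\pi$, it follows that $\pi$ is a bijection from $\Omega$ to $\Z$.

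By Claim \ref{cl:lane}, the set $\Omega\cap\pi^{-1}(I)$ can be partitioned into ribbons of length $n$ and rise $l$. The images of these ribbons partition $I$ into sets of type $(p,k;q,l)$.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Theorem \ref{thm:line} answers Nakamigawa's question for every multiset with two gap lengths. For three or more lengths, we do not settle it. With two lengths, the type of a ribbon of given length is determined by one number, its rise, and we control this number with the single parameter $\alpha$. With more lengths, several multiplicities have to be controlled at the same time, and we know of no analogue of the order used in Section \ref{sect:line}.

For finite intervals, Theorem \ref{thm:interval} does not cover the coprime pairs with $0<|q-p|<2(k+l)^{2}$. The partitions of Section \ref{sect:line} need not restrict to an interval, as the example after Claim \ref{cl:coprime} shows. Nevertheless, we expect that Nakamigawa's theorem on the type $(p,k;q,1)$ extends to all types.

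\begin{conjecture}
For all positive integers $p,q,k,l$, some nonempty finite interval of integers can be partitioned into sets of type $(p,k;q,l)$.
\end{conjecture}

\end{document}
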